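# Relaxation in infinite dipolar spin ladders: lifetime and power-law decay of the false vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of eleven rungs have shown that a dipolar spin ladder with oppositely polarized legs becomes metastable at large leg separation $\Delta$. We study this regime in the infinite ladder, where the pair continuum is resonant with the initial state and no gap protects it. For every dipole orientation other than the magic angle we prove two results. (i) The leg imbalance stays close to one for all times much shorter than $\Delta^{13/3}/\ln\Delta$. (ii) Its decay is nevertheless not exponentially slow in $\Delta$, as Bogoliubov theory predicts. After the initial transient it drifts at a rate proportional to $\Delta^{-10}$, whose prefactor we obtain in closed form. The drift comes from pair creation assisted by the magnons that the preparation leaves behind.

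---

Polar molecules can be prepared in neighboring layers with opposite spin orientations [1]. Dipolar exchange then creates pairs of spin excitations, one in each layer [2]. Domínguez-Castro, Bilitewski, Wellnitz, Rey and Santos [3] followed this process to long times in a ladder. They identified an ergodic regime, a partially relaxed regime and, at large $\Delta$, a quasi-localized regime reminiscent of a false vacuum. Their long-time evidence is numerical, for eleven rungs, and the Bogoliubov stability threshold they compare it with relies on discrete momenta. This leaves open whether metastability survives in a long ladder, and how the state decays there. Recent work on large power-law ladders and bilayers has concentrated on squeezing, using semiclassical simulations [4].

General theorems do not answer these questions. The nonperturbative lifetime bounds of Ref. [5] require a gap, or a local gap, which is absent here. For an exact eigenstate of a finite-range chain perturbed with local strength $\bar V$, Lin, Chandran and Motrunich proved a lifetime of at least order $\bar V^{-1/2}$ [6]. Mao, Sun and You obtained $\bar V^{-1}$ for scars with a restricted spectrum-generating algebra [7]. In the ladder $\bar V\sim\Delta^{-2}$, so these scalings would give only $\Delta$ and $\Delta^2$.

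In this Letter, we prove that the infinite ladder is metastable for a time of at least order $\bar V^{-13/6}$, up to a logarithm, with the dipolar interaction untruncated. We also compute its leading relaxation rate with a controlled error. Complete proofs are given in the Supplementary Information.

*Model.–* We use the Hamiltonian and initial state of Ref. [3], with $\hbar$ and the lattice spacing set to one. The initial state $|0\rangle$ has leg A up and leg B down. The hard-core operators $a_x^\dagger$ and $b_x^\dagger$ flip the spins on rung $x\in\mathbb Z$, creating magnons. Then $H=H_0+H_{AB}$, with $H_0=H_A+H_B$ and

$$
H_A=\sum_{x\ne y}J_{x-y}\,a_x^\dagger a_y,\qquad H_{AB}=\sum_{x,y}V_{x-y}\,(a_x^\dagger b_y^\dagger+a_xb_y).\tag{1}
$$

The term $H_B$ is $H_A$ with $a\to b$. For dipoles at an angle $\theta$ from the normal to the legs, $J_r=J_\parallel/|r|^3$, $J_0=0$ and $J_\parallel=J(1-3\sin^2\theta)$. The inter-leg coupling is

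$$
V_r=\frac{J}{\Delta^3}f\!\left(\frac r\Delta\right),\qquad f(x)=\frac{f_2x^2+f_1x+f_0}{(1+x^2)^{5/2}}.\tag{2}
$$

Here $f_2=1-3\sin^2\theta$, $f_1=-6e_\perp\sin\theta$ and $f_0=1-3e_\perp^2$, where $e_\perp$ is the component of the dipole direction along the rungs. We fix any orientation with $J_\parallel\neq0$, which excludes only the magic angle.

The imbalance is $\eta(t)=1-2n(t)$, with $n(t)=\langle a_0^\dagger a_0\rangle_t$. We will also need

$$
\sigma=\sum_rV_r^2\simeq \frac{J^2I}{\Delta^5},\qquad I=\int f^2dx=\frac{\pi}{128}\left(3f_2^2+5f_1^2+10f_0f_2+35f_0^2\right)>0 .\tag{3}
$$

*Stability analysis.–* The magnon dispersion is $\varepsilon_k=2J_\parallel\sum_{r\ge1}r^{-3}\cos kr$. It is monotonic on $[0,\pi]$, running from $\varepsilon_0=2\zeta(3)J_\parallel$ to $-3\varepsilon_0/4$. It vanishes at $k_0\simeq0.46\pi$, with speed $v_0=2|J_\parallel|\,\mathrm{Cl}_2(k_0)$, where $\mathrm{Cl}_2(k)=\sum_{r\ge1} r^{-2}\sin kr$.

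Pairs are created with amplitude $\Omega_k=\sum_rV_re^{-ikr}$. Since $f$ is analytic for $|\mathrm{Im}\,x|<1$, Poisson summation gives

$$
|\Omega_k|\le C|J|\,\Delta^{-2}e^{-\Delta|k|/2},\qquad |k|\le\pi .\tag{4}
$$

The Bogoliubov frequencies are $\xi_k=(\varepsilon_k^2-|\Omega_k|^2)^{1/2}$ [3]. In the infinite ladder there are unstable modes whenever $\Omega_{k_0}\ne0$. For large $\Delta$ they lie close to $\pm k_0$, so their growth rate is exponentially small in $\Delta$. Since the approximation ignores the hard-core constraint, this neither proves metastability nor gives the true rate.

*Magnetization imbalance.–* Our first result is a bound for the full spin dynamics.

**Theorem 1.** *There are constants $C$ and $\Delta_0$, depending only on the dipole orientation, such that for $\Delta\ge\Delta_0$ and all $t\geq0$,*

$$
\eta(t)\ \ge\ 1-C\left(\Delta^{-2/3}+|J|\,t\,\frac{\ln\Delta}{\Delta^{13/3}}\right).\tag{5}
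$$

The quasi-localized regime therefore exists in the thermodynamic limit. It outlasts even the time $|J|/\bar V^2\propto\Delta^4$.

The proof has three steps.

1. A Schrieffer–Wolff rotation [8] removes the creation of single pairs. What remains is mainly a source of four magnons.
2. Energy conservation allows this source to act only if the magnons collide in both legs. A bound on the two-magnon spectral density then reduces its effective amplitude on $\ell$ rungs to order $\sqrt\ell\,\Delta^{-13/2}$.
3. Magnons created elsewhere must travel to be seen. Averaged over the position of its boundary, an empty segment of length $\ell$ is invaded at a rate of at most order $\ln\ell/\ell$. The averaging is in the spirit of the smooth cutoffs of Ref. [9].

The two rates balance at $\ell\sim\Delta^{13/3}$.

*Relaxation dynamics.–* The imbalance oscillates at frequencies near $2|\varepsilon_0|$. To isolate its drift, take a smooth function $w\ge0$ supported in $(0,1)$ with unit integral, and define

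$$
\Gamma(T)=-\int_0^1 \dot\eta(Ts)\,w(s)\,ds .\tag{6}
$$

**Theorem 2.** *Fix $0<\beta<1/12$. As $\Delta\to\infty$, uniformly for $\Delta^\beta\le |J_\parallel|T\le\Delta^{1/12}$,*

$$
\Gamma(T)=\gamma\left[1+O\!\left(\frac{\ln |J_\parallel T|}{|J_\parallel T|}+\Delta^{-1/12}\right)\right],\qquad
\gamma=\frac{4\,\sigma^2v_0}{\varepsilon_0^4\,(1+p^2)},\tag{7}
$$

*where $p=v_0\,\mathrm{P.V.}\!\int_{-\pi}^{\pi}dk/(2\pi\varepsilon_k)$ is a pure number. Explicitly,*

$$
\gamma\simeq\frac{\mathrm{Cl}_2(k_0)}{2\zeta(3)^4(1+p^2)}\;\frac{I^2}{|1-3\sin^2\theta|^3}\;\frac{|J|}{\Delta^{10}} .\tag{8}
$$

In the same window, the Bogoliubov contribution to $\Gamma$ is smaller than any power of $1/\Delta$. The drift is thus entirely due to the hard-core constraint.

The rate has a simple interpretation. It factorizes as $\gamma=4n_0\lambda_0$, with

$$
n_0=\frac{\sigma}{4\varepsilon_0^2},\qquad \lambda_0=\frac{4\sigma v_0}{\varepsilon_0^2(1+p^2)} .\tag{9}
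$$

The product state is not the dressed vacuum. It contains a density $n_0$ per leg of real magnons with $k\simeq0$. The smooth inter-leg coupling can only create further pairs at $k\simeq0$, which are off resonance by $2\varepsilon_0$. However, a new magnon can collide with an existing one in the same leg, and the two can leave with momenta $\pm k_0$:

$$
A(0)\ \to\ A(k_0)+A(-k_0)+B(0).\tag{10}
$$

Both sides have energy $\varepsilon_0$. This is a one-to-three magnon decay, a type of process familiar in antiferromagnets [10]. It occurs at the rate $\lambda_0\propto\Delta^{-5}$ per magnon, and likewise with A and B exchanged.

The following consequences are conjectures. Every event (10) produces a new slow magnon that can decay in turn. We therefore expect an avalanche, with full relaxation on the scale $\Delta^5$ up to logarithms. A finite ladder would then split into a part with no real magnons, which stays polarized, and a part with an avalanche. This would account for the bimodal distributions of Ref. [3].

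*Experimental considerations.–* Equation (8) has no adjustable parameter and involves only the leg magnetizations. It grows as the inverse cube of the distance from the magic angle, where Ref. [3] found the fastest relaxation. With site resolution, process (10) could be recognized by counter-propagating magnons in the *same* leg, whereas the Bogoliubov resonance puts them in opposite legs.

Both theorems are asymptotic and concern a fully filled ladder without ends. They make no quantitative statement about eleven rungs at the separations simulated in Ref. [3].

*Conclusions.–* The oppositely polarized state of the infinite dipolar ladder is metastable, with a lifetime of at least order $\Delta^{13/3}/\ln\Delta$. Its initial drift follows the power law (8), which asymptotically exceeds the Bogoliubov rate by an exponentially large factor. We have not proved that the imbalance eventually reaches zero, nor extended Eq. (7) beyond the stated window. The exponents $13/3$ and $1/12$ are what our estimates give, and we do not expect them to be optimal.

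## References

1. W. G. Tobias et al., Science **375**, 1299 (2022).
2. T. Bilitewski and A. M. Rey, Phys. Rev. Lett. **131**, 053001 (2023); T. Bilitewski et al., Phys. Rev. A **108**, 013313 (2023).
3. G. A. Domínguez-Castro, T. Bilitewski, D. Wellnitz, A. M. Rey and L. Santos, arXiv:2311.18091.
4. A. Duha and T. Bilitewski, arXiv:2605.13969.
5. C. Yin and A. Lucas, arXiv:2209.11242; C. Yin, F. M. Surace and A. Lucas, arXiv:2408.05261.
6. C.-J. Lin, A. Chandran and O. I. Motrunich, arXiv:1910.07669.
7. M.-Y. Mao, Z. Sun and W.-L. You, arXiv:2602.21962.
8. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).
9. J. Faupin, M. Lemm and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022); M. Lemm, C. Rubiliani, I. M. Sigal and J. Zhang, arXiv:2303.06506.
10. M. E. Zhitomirsky and A. L. Chernyshev, Rev. Mod. Phys. **85**, 219 (2013).
11. M. Wortis, Phys. Rev. **132**, 85 (1963).
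12. M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov, Phys. Rev. Lett. **114**, 157201 (2015).
13. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
14. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, proof of Theorem 6.2.4.

---

# Supplementary Information

We collect some basic estimates, solve the two-magnon problem, construct the dressed vacuum, and then prove the two theorems.

## Basic estimates

Both $H$ and $|0\rangle$ are real in the occupation basis, so $\eta(t)$ is unchanged by $H\to-H$. We may therefore set $J_\parallel=1$. We write $\omega=2\varepsilon_0$ and take $\Delta$ large. The symbol $\lesssim$ hides constants that depend only on the orientation and, in the last section, on $w$ and $\beta$. The couplings are summable, so the dynamics of local observables is the limit of that on finite rings.

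For a sequence $u$, let $\|u\|$ be its $\ell^2$ norm and let $\delta u=u-J*u/\varepsilon_0$, where $*$ denotes convolution. Then

$$
|V_r|\lesssim(\Delta+|r|)^{-3},\qquad|(\delta V)_r|\lesssim\frac{\ln\Delta}{\Delta^2}(\Delta+|r|)^{-3},\qquad\|\delta^3V\|\lesssim\Delta^{-7}.\tag{S1}
$$

For the second bound, write $(\delta V)_r=\varepsilon_0^{-1}\sum_{m\ge1}m^{-3}(2V_r-V_{r+m}-V_{r-m})$. For $m\le(\Delta+|r|)/2$ the bracket is $O(m^2(\Delta+|r|)^{-5})$. For larger $m$, use the first bound and $\sum_r|V_r|\lesssim\Delta^{-2}$. The third bound follows from Eq. (4) and $|1-\varepsilon_k/\varepsilon_0|\lesssim|k|^{3/2}$. Convolution with $J$, and hence $\delta$, preserves bounds of the form $(\Delta+|r|)^{-3}$.

A *cluster state* is a translation-invariant amplitude $\phi(Y)$ on finite nonempty sets $Y$ of occupied sites. Its norm and inner product are sums over translation classes. On clusters with two magnons per leg, $H_A$ and $H_B$ commute. Each is a compression of a free-boson Hamiltonian, so

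$$
\varepsilon_0/2\le H_A+\omega,\qquad H_A\le\omega,\tag{S2}
$$

and likewise for $H_B$.

Define

$$
Q[u]=\sum_{x,y}u_{x-y}a_x^\dagger b_y^\dagger,\qquad B_y^\dagger[u]=\sum_ju_{y-j}b_j^\dagger,\qquad D_y^\dagger=\sum_xJ_{x-y}a_x^\dagger a_y^\dagger,
$$

and let $\bar D_y^\dagger$ be $D_y^\dagger$ on leg B. We need the cluster states

$$
e_A[u,v]=\sum_yD_y^\dagger B_y^\dagger[u]B_y^\dagger[v]|0\rangle,\qquad \chi[u]=\sum_{y,j}u_{y-j}^2D_y^\dagger\bar D_j^\dagger|0\rangle ,
$$

together with $e_B$, which is $e_A$ with the legs exchanged. Since $J$ is summable, $\|e_A[u,v]\|\lesssim\|u\|\|v\|$ and $\|\chi[u]\|^2\lesssim\sum_r|u_r|^4$.

The hard-core relations $[a,a^\dagger]=1-2a^\dagger a$ and $[[a,a^\dagger],a^\dagger]=-2a^\dagger$ give

$$
\tfrac12\big[[H_0,Q[u]],Q[u]\big]|0\rangle=-e_A[u,u]-e_B[u,u],\tag{S3}
$$

$$
(H_B-\omega)\,e_A[u,u]=-2\chi[u]-\omega\,e_A[\delta u,u].\tag{S4}
$$

## Two-magnon spectral density

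At fixed total momentum, the hard-core constraint is a rank-one problem, in line with the standard treatment of two magnons [11]. Let $\mu_K$ be the spectral measure of $H_A$ in the state $d_K=\sum_ye^{iKy}D_y^\dagger|0\rangle$, with inner products taken per rung.

**Lemma 1.** *The measures $\mu_K$ have densities bounded uniformly in $K$. The density of $\mu_0$ is smooth near $E=0$, where it equals*

$$
\mu_0'(0)=\frac{v_0}{\pi(1+p^2)} .\tag{S5}
$$

*Proof.* For two free bosons of total momentum $K$, the Hamiltonian is multiplication by $E_K(q)=\varepsilon_q+\varepsilon_{K-q}$ on $L^2(dq/2\pi)$. The normalized doubly occupied state is the constant function. Its mean energy is zero, and the Hamiltonian maps it to $\sqrt2\,d_K$. The hard-core Hamiltonian is the compression to its orthogonal complement. The Schur complement formula thus gives

$$
\frac1{\mathcal G_K(z)}=z-2\int\frac{d\mu_K(E)}{z-E},\qquad \mathcal G_K(z)=\int\frac{dq}{2\pi}\frac1{z-E_K(q)} .\tag{S6}
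$$

Let $E$ lie in the support of $\mu_K$, which is contained in the range of $E_K$. The function $E_K$ is Lipschitz with constant $\Lambda=2\max|\varepsilon'|$. Hence, for $0<\kappa\le\pi\Lambda$,

$$
|\mathrm{Im}\,\mathcal G_K(E+i\kappa)|\ge\int_{-\pi}^\pi\frac{dq}{2\pi}\frac{\kappa}{\Lambda^2q^2+\kappa^2}\ge\frac1{4\Lambda}.
$$

It follows that $\mathrm{Im}(1/\mathcal G_K)\le4\Lambda$. Equation (S6) then gives $\mu_K([E-\kappa,E+\kappa])\le4\Lambda\kappa$, which proves the first claim.

The dispersion is analytic near its simple zeros $\pm k_0$. So $\mathcal G_0(E+i0)$ is smooth near $E=0$, with $\mathcal G_0(i0)=-(p+i)/(2v_0)$. Inserting this in $\mu_0'=\mathrm{Im}(1/\mathcal G_0)/2\pi$ gives Eq. (S5). ∎

## Dressed vacuum

Set

$$
s=(1+\delta+\delta^2)V/\omega,\qquad S=Q[s]-Q[s]^\dagger,\qquad H'=e^SHe^{-S}.
$$

Then $2J*s=V-\delta^3V$. By Eq. (S1), $s$ and $\delta s$ obey the same pointwise bounds as $V$ and $\delta V$.

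We expand $H'$ in nested commutators. A term $h_X$ of order $m$ contains $m$ inter-leg bonds and at most one intra-leg bond. These form a connected graph on a set $X$ of at most $m+2$ sites. Let $d_X$ be the diameter of $X$ along the ladder. For $m\ge1$, a site $i$, and a site $j$ on the other leg,

$$
\sum_{X\ni i}\|h_X\|\le \frac{C^m}{\Delta^{2m}},\qquad
\sum_{X\ni i,\ d_X\ge d}\|h_X\|\le\frac{C^m}{\Delta^{2m-2}d^2},\qquad
\sum_{X\ni i,j}\|h_X\|\le \frac{C^m}{\Delta^{2m+1}} .\tag{S7}
$$

To see this, note that there are at most $C^mm!$ ways to attach the successive bonds, which cancels the factorial in the exponential series. The initial bond and the bonds that add a new site form a spanning tree. Bound every other bond by $C\Delta^{-3}$ and sum over the tree.

- Each inter-leg tree bond sums to $O(\Delta^{-2})$, and the intra-leg bond to $O(1)$. This gives the first bound.
- If $d_X\ge d$, one tree bond has length at least $d/(m+1)$ and sums to $O(m^2/d^2)$. This gives the second.
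- The tree path from $i$ to $j$ contains an inter-leg bond. Bound it by $C\Delta^{-3}$ and sum the two subtrees rooted at $i$ and $j$. This gives the third.

Let $P_X$ project on the absence of magnons in $X$. Write $h_X=\text{const}+g_X+c_X^\dagger+c_X$, where $c_X^\dagger$ is the polynomial in creation operators with $c_X^\dagger|0\rangle=(1-P_X)h_X|0\rangle$. Then $g_XP_X=P_Xg_X=0$. Both $\|g_X\|$ and the sum of the absolute coefficients of $c_X^\dagger$ are at most $C^m\|h_X\|$. Up to a constant,

$$
H'=\sum_Xg_X+\sum_Y\left[\rho(Y)\,a_Y^\dagger+\text{h.c.}\right],\tag{S8}
$$

where $a_Y^\dagger$ creates magnons on all sites of $Y$. The terms $g_X$ of order zero sum to $H_0$.

The source $\rho=\sum_m\rho_m$ is a cluster state, with the following parts.

- At first order, $\rho_1=\delta^3V$, so $\|\rho_1\|\lesssim\Delta^{-7}$.
- At second order, the pair number changes by $0$ or $\pm2$, and creation operators commute. Equation (S3) then gives $\rho_2=-e_A[s,s]-e_B[s,s]$, so $\|\rho_2\|\lesssim\Delta^{-5}$.
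- Every $Y$ meets both legs, since $N_A-N_B$ is conserved. Bounding $\|\rho_m\|^2$ by the supremum times the sum of $|\rho_m|$, Eq. (S7) gives $\|\rho_m\|\le C^m\Delta^{-2m-1/2}$.

Therefore

$$
\|\rho\|\lesssim\Delta^{-5},\qquad\|\rho-\rho_2\|\lesssim\Delta^{-13/2}.\tag{S9}
$$

**Lemma 2.** *There is a cluster state $\phi$ with two magnons per leg such that $\|\phi\|\lesssim\Delta^{-9/2}$ and $\|H_0\phi-\rho_2\|\lesssim\Delta^{-13/2}$.*

*Proof.* Write $e_A=e_A[s,s]$, $\chi=\chi[s]$ and $\kappa=\Delta^{-2}$. The operator $M=(H_A+\omega)^{-1}$ is bounded by Eq. (S2) and commutes with $H_0$. Equation (S4) gives

$$
H_0Me_A=e_A-2M\chi+O(\Delta^{-7}\ln\Delta).
$$

Decomposed according to the momentum $K$ of leg A, the state $\chi$ has components $\hat h(K)\,d_K\otimes d_{-K}$, where $h_r=s_r^2$. By Lemma 1,

$$
\|(H_0-i\kappa)^{-1}\chi\|^2=\int\frac{dK}{2\pi}|\hat h(K)|^2\iint\frac{d\mu_K(E)\,d\mu_{-K}(E')}{(E+E')^2+\kappa^2}\lesssim\frac{\sum_rs_r^4}{\kappa}\lesssim\Delta^{-9}.
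$$

Set $\phi_A=Me_A+2M(H_0-i\kappa)^{-1}\chi$. Then $\|\phi_A\|\lesssim\Delta^{-9/2}$ and

$$
H_0\phi_A-e_A=2i\kappa M(H_0-i\kappa)^{-1}\chi+O(\Delta^{-7}\ln\Delta)=O(\Delta^{-13/2}).
$$

Construct $\phi_B$ in the same way and take $\phi=-\phi_A-\phi_B$. ∎

## Lifetime bound

We now prove Theorem 1. In this section $\langle O\rangle$ denotes the physical expectation of $e^{-S}Oe^S$ at time $t$, so that $\partial_t\langle O\rangle=i\langle[H',O]\rangle$.

Let $\ell=\lceil\Delta^{13/3}\rceil$, and let $\mathbb E$ be the average over the integers $\ell\le r<2\ell$. Let $P_r$ project on the absence of magnons in the segment $|x|\le r$, with $P_{-1}=1$.

For a set $X$, let $X^-$ and $X^+$ be the smallest and largest values of $|x|$ in $X$. We call $X$ *inside* if $X^+\le r$, and *cut* if $X^-\le r<X^+$. The operator

$$
\Pi_X=P_{X^--1}-P_{X^+}
$$

projects on states whose magnon closest to rung $0$ lies at a distance in $[X^-,X^+]$.

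### Averaging over the boundary

For translation-invariant weights $\nu_X\ge0$, define $M_1=\sum\nu_Xd_X$ and $M_2=\sum\nu_Xd_X\min(d_X,\ell)$, summed over translation classes. We use three counting facts.

- At most $2d_X$ translates of $X$ are cut at a given $r$.
- A given $X$ is cut for at most $\min(d_X,\ell)$ of the averaged values of $r$.
- If $d_X\ge1$, at most $4d_X$ translates have a given distance in $[X^-,X^+]$.

All the $\Pi_X$ are functions of the distance to the closest magnon. Hence

$$
\sum_{\rm cut}\nu_X\le2M_1,\qquad
\mathbb E\sum_{\rm cut}\nu_X\langle\Pi_X\rangle\le\frac{4M_2}{\ell},\qquad
\mathbb E\sum_{\rm cut}\nu_X\langle\Pi_X\rangle^{1/2}\le\sqrt{\frac{8M_1M_2}{\ell}} .\tag{S10}
$$

The last inequality follows from the first two by Cauchy–Schwarz.

For $\nu_X=|X|\,\|g_X\|$, the total weight of classes with $d_X\ge d$ is $O(d^{-2})$, by Eq. (S7). For $\nu_Y=|\rho(Y)|$ it is $O(\Delta^{-2}\ln\Delta\,(\Delta+d)^{-2})$, by Eq. (S1) at first order and Eq. (S7) at higher orders. Thus

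$$
M_1[g]\lesssim1,\quad M_2[g]\lesssim\ln\Delta,\qquad M_1[\rho]\lesssim\frac{\ln\Delta}{\Delta^3},\quad M_2[\rho]\lesssim\frac{\ln^2\Delta}{\Delta^2}.\tag{S11}
$$

For a cluster state $\psi$, let $\psi_r$ be its restriction to inside configurations. Let $O_r[\psi]=|\psi_r\rangle\langle0|$, acting on the segment. Its norm is $\|\psi_r\|\lesssim\sqrt\ell\,\|\psi\|$.

### Evolution of the empty segment

Each $g_X$ commutes with $P_{X^--1}$ and annihilates $P_{X^+}$ on both sides. It therefore commutes with $\Pi_X$, and with $P_r$ unless $X$ is cut. For cut $X$,

$$
[g_X,P_r]=[g_X,P_r-P_{X^+}]=\Pi_X[g_X,P_r]\Pi_X .
$$

By Eq. (S10), these terms contribute $O(\ln\Delta/\ell)$ to $\partial_t\mathbb E\langle P_r\rangle$.

If $Y$ meets the segment, then $[a_Y^\dagger,P_r]=a_Y^\dagger P_r=\Pi_Ya_Y^\dagger P_r$. The cut sets $Y$ thus contribute $O(\Delta^{-5/2}\ell^{-1/2}\ln^{3/2}\Delta)$, which is $o(1/\ell)$. The inside sets give $O_r[\rho]$, and $\|O_r[\rho-\rho_2]\|\lesssim\sqrt\ell\,\Delta^{-13/2}\lesssim\Delta^{-13/3}$. Altogether,

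$$
\partial_t\,\mathbb E\langle P_r\rangle=2\,\mathrm{Re}\left(i\,\mathbb E\langle O_r[\rho_2]\rangle\right)+O(\Delta^{-13/3}\ln\Delta).\tag{S12}
$$

### Removing the four-magnon source

Let $O_r=O_r[\phi]$, with $\phi$ from Lemma 2, so that $\|O_r\|\lesssim\Delta^{-7/3}$. We claim that

$$
\mathbb E\langle[H',O_r]\rangle=\mathbb E\langle O_r[\rho_2]\rangle+O(\Delta^{-13/3}).\tag{S13}
$$

Terms of Eq. (S8) outside the segment commute with $O_r$. The others are of five kinds.

**(a) Inside hopping.** These terms give $O_r[H_0\phi]$, apart from missing hops across the boundary. The configurations containing a given site have total weight at most $4\|\phi\|^2$, and the couplings across the boundary have a bounded sum. By Cauchy–Schwarz, the missing part has norm $O(\|\phi\|)=O(\Delta^{-9/2})$. Replacing $H_0\phi$ by $\rho_2$ costs $O(\sqrt\ell\,\Delta^{-13/2})$.

**(b) Inside $g_X$ of order $m\ge1$.** These map $\phi_r$ to states $\psi$ with at most $m+6$ magnons. We have

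$$
|\langle\psi|g_X|\phi_r\rangle|\le\|g_X\|\,\|(1-P_X)\psi\|\,\|(1-P_X)\phi_r\|,
$$

and $1-P_X$ is bounded by the number of magnons in $X$. Cauchy–Schwarz and Eq. (S7) give a total norm $O(\Delta^{-2}\|\phi_r\|)=O(\Delta^{-13/3})$.

**(c) Cut $g_X$.** Split $X$ into its parts $X_{\rm in}$ and $X_{\rm out}$ inside and outside the segment. Then

$$
g_XO_r=g_X(1-P_{X_{\rm in}})O_r+g_XP_{X_{\rm in}}O_r(1-P_{X_{\rm out}})\Pi_X,\qquad O_rg_X=O_rg_X\Pi_X .
$$

The last identity follows from $P_r(1-P_X)\le\Pi_X$ and $[g_X,\Pi_X]=0$. The first piece of $g_XO_r$ has norm at most $2|X|^{1/2}\|g_X\|\|\phi\|$. The pieces ending in $\Pi_X$ have expectations bounded by $\|g_X\|\|O_r\|\langle\Pi_X\rangle^{1/2}$. Equations (S10) and (S11) give a total of $O(\Delta^{-9/2}\ln^{1/2}\Delta)$.

**(d) Inside source terms.** A creation polynomial of degree $k$, acting on a four-magnon state, has norm at most $\binom{k+4}{4}^{1/2}$ times the $\ell^2$ norm of its coefficients. This is Cauchy–Schwarz over the ways to split the final configuration. Its adjoint obeys the same bound on four-magnon states. The total is $O(\sqrt\ell\,\Delta^{-5}\|O_r\|)=O(\Delta^{-31/6})$.

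**(e) Cut source terms.** Their total norm is $O(M_1[\rho]\,\|O_r\|)=O(\Delta^{-16/3}\ln\Delta)$.

This proves Eq. (S13). Combining it with Eq. (S12) gives

$$
\left|\partial_t\,\mathbb E\langle P_r-O_r-O_r^\dagger\rangle\right|\lesssim\Delta^{-13/3}\ln\Delta .\tag{S14}
$$

### Integration

We have $e^{-S}a_xe^S=a_x+[a_x,S]+O(\Delta^{-4})$, and $[a_x,S]|0\rangle$ has norm $\|s\|$. The initial dressed density is therefore $O(\Delta^{-5})$, and similarly in leg B. Hence $1-\langle P_r\rangle\lesssim\ell\Delta^{-5}\lesssim\Delta^{-2/3}$ at $t=0$.

Integrating Eq. (S14) yields

$$
1-\mathbb E\langle P_r\rangle\lesssim\Delta^{-2/3}+t\,\Delta^{-13/3}\ln\Delta .
$$

Finally, $a_0^\dagger a_0\le1-P_r$, and undoing the rotation changes $a_0^\dagger a_0$ by $O(\Delta^{-2})$ in norm. This proves Theorem 1. ∎

## Drift rate

We now prove Theorem 2. Expectations are in the original frame, and $0\le t\le T\le\Delta^{1/12}$. We write $\overline{\Phi}^{\,w}=\int_0^1\Phi(Ts)w(s)\,ds$ for the time average of a function $\Phi$.

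### Reduction to fourth order

Replace $H_{AB}$ by $\lambda H_{AB}$. The density is even in $\lambda$, by the symmetry $a_x\to-a_x$. We show that it is analytic and bounded in a disc $|\lambda|\le c\Delta^2/T^4$.

Following Ref. [12], we split $H_0=H_<+H_>$ into bonds of length at most $R$ and longer bonds. We use two standard estimates.

1. Under $H_<$, a single-site operator of unit norm lies, at time $t$, within $Ce^{Ct-d/R}$ of an operator supported within distance $d$ [13].
2. Suppose that interactions $K_j$ satisfy $\sup_i\sum_{X\ni i}e^{\kappa|X|}\|K_{j,X}\|\le g$. Then, for $O$ supported on $X_0$, $\|[K_m,\dots[K_1,O]]\|\le m!\,(2g/\kappa)^me^{\kappa|X_0|}\|O\|$ [14].

Group the rungs into blocks of length $L_b=\lceil C_1RT\rceil$, with $C_1$ large. By the first estimate, each evolved single-site operator is a sum over $m\geq1$ of terms supported on $2m+1$ blocks, with norms $O(e^{-m})$.

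In the interaction picture, $H_>+\lambda H_{AB}$ then satisfies the hypothesis of the second estimate on the lattice of blocks, with $\kappa=1/4$ and $g\lesssim L_b(R^{-2}+|\lambda|\Delta^{-2})$. The Dyson series for $n(t)$ converges geometrically once $gT$ is below a small constant. Choosing $R=\lceil C_2T^2\rceil$, with $C_2$ large, gives the claimed disc.

By Cauchy's estimate, orders six and higher contribute $O(T^{24}\Delta^{-12})$ to $n(t)$ at $\lambda=1$. After an integration by parts, their contribution to $\Gamma$ is $O(T^{23}\Delta^{-12})=O(\sigma^2\Delta^{-1/12})$.

### Equation of motion

Let $F_{x-y}=\langle a_xb_y\rangle$, $n_x=a_x^\dagger a_x$ and $\bar n_y=b_y^\dagger b_y$. The Heisenberg equations give

$$
\dot n=-2\,\mathrm{Im}\sum_rV_rF_r,\qquad i\dot F=2J*F+V+Z^{\rm Bog}+Z.
$$

With $B_x^\dagger=B_x^\dagger[V]$ and $A_y^\dagger=\sum_mV_{m-y}a_m^\dagger$, the sources are

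$$
Z^{\rm Bog}_{x-y}=\langle B_x^\dagger b_y+A_y^\dagger a_x\rangle,
$$

$$
\begin{aligned}
Z_{x-y}={}&V_{x-y}\langle4n_x\bar n_y-2n_x-2\bar n_y\rangle-2\langle n_xB_x^\dagger b_y+\bar n_yA_y^\dagger a_x\rangle\\
&-2\langle n_x(J*a)_xb_y+\bar n_y(J*b)_ya_x\rangle .
\end{aligned}\tag{S15}
$$

Both sources start at third order in $V$.

Without $Z$, we recover Bogoliubov theory through fourth order, namely the expansion in $|\Omega_k|^2$ of

$$
\dot n=\int\frac{dk}{2\pi}\,|\Omega_k|^2\,\frac{\sin 2\xi_kt}{\xi_k}.
$$

For $|k|\le k_0/2$, the terms oscillate at frequencies bounded away from zero, so their averages decay faster than any power of $T$. For $|k|>k_0/2$, they are exponentially small by Eq. (4). Since $T\ge\Delta^\beta$, this part is smaller than any power of $1/\Delta$.

It remains to find the third-order amplitude $F^{\rm hc}$ defined by $i\dot F^{\rm hc}=2J*F^{\rm hc}+Z$ and $F^{\rm hc}(0)=0$.

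### Hard-core source

From now on $F$ denotes the first-order amplitude. Since $2J*F=\omega(1-\delta)F$, Duhamel's formula and Eq. (S1) give

$$
F=\alpha(t)V+O\!\left(\sigma^{1/2}\,T\Delta^{-2}\ln\Delta\right),\qquad\alpha(t)=\frac{e^{-i\omega t}-1}{\omega},\tag{S16}
$$

with the error measured in $\ell^2$.

The second-order two-pair state is $\frac12Q[F]^2|0\rangle+\tau$. By Eq. (S3), its connected part is the cluster state

$$
\tau(t)=i\int_0^te^{-iH_0(t-t')}\big(e_A[F,F]+e_B[F,F]\big)(t')\,dt',\qquad\|\tau\|\lesssim\sigma T .\tag{S17}
$$

Write $(u,v)$ for the inner product of sequences or of cluster states. The first line of Eq. (S15) contributes to $(V,Z)$ the quantity

$$
-4\sigma\|F\|^2+4\sum_rV_r^2|F_r|^2-4|(V,F)|^2,
$$

which is real and $O(\sigma^2)$.

In the second line, the bra contains one pair and the ket two. The disconnected amplitude on sites $x\neq x'$ of leg A and $y\ne y'$ of leg B is $F_{x-y}F_{x'-y'}+F_{x-y'}F_{x'-y}$. Each of the two terms of that line thus contributes

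$$
-2\left[(V,F)(F,J*F)+\|F\|^2(V,J*F)\right]+O(\sigma^2/\Delta),
$$

where the error comes from excluding doubly occupied sites. The connected amplitude contributes $-2\,(e_A[V,F]+e_B[V,F],\tau)$.

Replacing the test sequence $V$ by an arbitrary one shows in the same way that $\|Z\|\lesssim\sigma^{3/2}T$. Hence $\|F^{\rm hc}\|\lesssim\sigma^{3/2}T^2$.

### Correlation function of the source

Now let $e_A=e_A[V,V]$, $e_B=e_B[V,V]$ and $e=e_A+e_B$. We claim that

$$
(e,e^{-iH_0t}e)=4\sigma^2\left[\int d\mu_0(E)\,e^{-i(E+\omega)t}+O(\Delta^{-1/6})\right].\tag{S18}
$$

By Eq. (S4), $\|(H_B-\omega)e_A\|\lesssim\sigma\Delta^{-1/2}$. In the diagonal term $(e_A,e^{-iH_0t}e_A)$ we may therefore replace $H_B$ by $\omega$, at a cost $O(\sigma^2T\Delta^{-1/2})$.

The spectral measure of $H_A$ in $e_A$ is $\int\frac{dK}{2\pi}\hat q(K)\mu_K$, where $\hat q\ge0$ is the Fourier transform of

$$
q_y=\langle0|B_0^2B_y^{\dagger2}|0\rangle=2\Big(\sum_jV_jV_{j+y}\Big)^2-2\sum_jV_j^2V_{j+y}^2 .
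$$

Both $q_0$ and $q_1$ equal $2\sigma^2[1+O(1/\Delta)]$. Hence $\int\hat q\,(1-\cos K)\,dK\lesssim\sigma^2/\Delta$, and by Cauchy–Schwarz $\int\hat q\,|K|\,dK\lesssim\sigma^2\Delta^{-1/2}$.

In the representation of Lemma 1, both $d_K$ and the Hamiltonian are Lipschitz in $K$. Replacing $\mu_K$ by $\mu_0$ thus costs another $O(\sigma^2T\Delta^{-1/2})$. The two diagonal terms together give the main term of Eq. (S18).

For the cross terms, let $\Pi$ be the spectral projector of $H_A$ on $[\omega-\kappa,\omega]$. It commutes with $H_0$. Lemma 1 gives $\|\Pi e_A\|\lesssim\sigma\kappa^{1/2}$. Equation (S4), with the legs exchanged, gives $\|(1-\Pi)e_B\|\lesssim\sigma\Delta^{-1/2}/\kappa$. With $\kappa=\Delta^{-1/3}$, the cross terms are $O(\sigma^2\Delta^{-1/6})$. This proves Eq. (S18).

### Time average

Let $\Psi=(V,F^{\rm hc})$. Then $i\dot\Psi=\omega\Psi+\Phi$, with $\Phi=(V,Z)-\omega(\delta V,F^{\rm hc})$. The last term is $O(\sigma^2T^2\Delta^{-2}\ln\Delta)$.

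Collecting Eqs. (S16)–(S18), and using $T\Delta^{-1/6}\le\Delta^{-1/12}$, we obtain

$$
\Phi=\Phi_{\mathbb R}-4\omega\sigma^2|\alpha|^2\alpha-8\sigma^2\alpha^*U+O(\sigma^2\Delta^{-1/12}),\tag{S19}
$$

where $\Phi_{\mathbb R}$ is real and $O(\sigma^2)$. The function $U$ is

$$
U(t)=i\int_0^tdt'\!\int d\mu_0(E)\,e^{-i(E+\omega)(t-t')}\alpha(t')^2=\frac1{\omega^2}\sum_{m=0}^2c_m\,e^{-im\omega t}\int d\mu_0(E)\,\frac{1-e^{-ix_mt}}{x_m},
$$

with $(c_0,c_1,c_2)=(1,-2,1)$ and $x_m=E+(1-m)\omega$.

Lemma 1 gives $|U|\lesssim\ln T$. Hence $|\Phi|\lesssim\sigma^2\ln T$ and $|\Psi|\lesssim\sigma^2T\ln T$. Inserting $\Psi=(i\dot\Psi-\Phi)/\omega$ twice, and integrating by parts each time, yields

$$
\overline\Psi^{\,w}=-\overline\Phi^{\,w}/\omega+O(\sigma^2\ln T/T).\tag{S20}
$$

Only the imaginary part is needed. The function $|\alpha|^2\alpha$ is a polynomial in $e^{\pm i\omega t}$ with real coefficients, so its average has an imaginary part smaller than any power of $1/T$.

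The product $\alpha^*U$ is a sum of terms $e^{-i\nu t}\int d\mu_0\,(1-e^{-ix_mt})/x_m$, with $\nu$ a multiple of $\omega$. With $\hat w(x)=\int w(s)e^{-ixs}ds$, the average of such a term is

$$
\int d\mu_0(E)\,\frac{\hat w(\nu T)-\hat w((\nu+x_m)T)}{x_m}.
$$

For $\nu\ne0$ this is $O(1/T)$. Indeed, the integrand decays faster than any power of $T$ when $|x_m|\le|\nu|/2$. Elsewhere, we use the rapid decay of $\hat w$ and the bounded density of $\mu_0$.

Two terms have $\nu=0$.

- For $m=0$, Eq. (S2) gives $x_0\ge\varepsilon_0/2$, so the imaginary part is again $O(1/T)$.
- For $m=1$, the coefficient is $-2/\omega^3$ and the imaginary part is $\int d\mu_0(E)\,\overline{\sin Et}^{\,w}/E$. The kernel $x^{-1}\int w(s)\sin(xs)\,ds$ decays rapidly and has integral $\pi$. By Lemma 1, this imaginary part equals $\pi\mu_0'(0)+O(1/T)$.

Therefore

$$
\mathrm{Im}\,\overline\Phi^{\,w}=\frac{16\pi\sigma^2\mu_0'(0)}{\omega^3}+O\!\left(\sigma^2T^{-1}+\sigma^2\Delta^{-1/12}\right).
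$$

The contribution of $F^{\rm hc}$ to $\Gamma=2\,\overline{\dot n}^{\,w}$ is $-4\,\mathrm{Im}\,\overline\Psi^{\,w}$. By Eqs. (S20) and (S5), its leading term is

$$
\frac{64\pi\sigma^2\mu_0'(0)}{\omega^4}=\frac{4\sigma^2v_0}{\varepsilon_0^4(1+p^2)}=\gamma ,
$$

with relative error $O(\ln T/T+\Delta^{-1/12})$. Together with the bounds on the Bogoliubov part and on the higher orders, this proves Theorem 2. ∎
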